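# The linear term of the minimal logarithmic energy on SO(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minimal logarithmic energy of $n$ rotation matrices is $\kappa n^2-\frac13n\log n+C_*n+O(n^{23/25+\varepsilon})$, where $0.658<C_*<0.6653$. The upper bound comes from an explicit randomized construction that works for every $n$. The best previous upper bound for the linear coefficient was $0.9190\ldots$, along a subsequence. We also show that the linear coefficient exists on every compact connected homogeneous submanifold of Euclidean space of dimension at least two, and that it depends only on the dimension and the volume.

## 1. Introduction

For a finite set $X\subset\mathbb R^D$ let
$$E(X)=\sum_{x\ne y\in X}\log\frac1{|x-y|},$$
where the sum is over ordered pairs. Let $\mathcal E_M(n)$ be the minimum of $E$ over $n$-point subsets of $M$. We regard $SO(3)$ as a subset of $\mathbb R^9$ with the Frobenius norm.

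### Previous results

It follows from Anderson, Dostert, Grabner, Matzke and Stepaniuk [1] that
$$\mathcal E_{SO(3)}(n)=\kappa n^2-\tfrac13n\log n+O(n),\qquad \kappa=-\tfrac{1+\log2}{2}.$$
See also [12] for energy asymptotics on more general submanifolds.

Beltrán, Carrasco, Ferizović and López-Gómez [2] lifted the zeros of random polynomials from $\mathbb S^2$ to $SO(3)$. They showed that, along a subsequence, the $O(n)$ term is at most $(0.9190\ldots+o(1))n$. To our knowledge this is the best bound in the literature, and the existence of a linear coefficient has been open.

Brauchart, Hardin and Saff [4] asked whether the linear coefficient exists on $\mathbb S^d$. Bétermin and Sandier [3] proved that it does for $d=2$. The next-order theory of Petrache and Serfaty [10] treats Riesz exponents $s\ge d-2$, so it includes the logarithm only for $d\le2$.

### New results

For a lattice $\Lambda$, let $\zeta_\Lambda(s)$ be the analytic continuation of $\sum_{v\in\Lambda\setminus0}|v|^{-s}$. Let bcc denote the body-centred cubic lattice of covolume one.

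**Theorem 1.** *Let $\varepsilon>0$ and*
$$C_{\rm bcc}=\tfrac32\log2+\tfrac23\log\pi+\zeta_{\rm bcc}'(0)=0.6652\ldots$$

*(a) An explicit randomized construction produces, for every $n$, a set $X$ of $n$ rotations with*
$$\mathbb E\,E(X)\le\kappa n^2-\tfrac13n\log n+C_{\rm bcc}\,n+O(n^{7/9+\varepsilon}).$$

*(b) There is a constant $C_*$ such that*
$$\mathcal E_{SO(3)}(n)=\kappa n^2-\tfrac13n\log n+C_*n+O(n^{23/25+\varepsilon}).$$

*(c) $0.658<C_*\le C_{\rm bcc}<0.6653$.*

Thus no construction can lower the constant in (a) by more than $0.0073$.

Part (b) is a case of a general theorem. Throughout, $M\subset\mathbb R^D$ is a compact connected smooth submanifold of dimension $d\ge2$ on which a compact group $\mathcal G\subset O(D)$ acts transitively. Let $V$ be its volume and $\sigma$ its normalized volume measure. The number
$$\kappa=-\int_M\log|x-y|\,d\sigma(y)$$
does not depend on $x\in M$. For $SO(3)$ it has the value given above [2].

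Put $g_r(x)=e^{-\pi|x|^2/r^2}$ and $\beta=\frac12(\gamma+\log\pi)$, where $\gamma$ is Euler's constant. A *periodic configuration* $P\subset\mathbb R^d$ is a nonempty finite union of cosets of a lattice $\Lambda$. If $P$ has density $\rho$, set
$$\Gamma_P(f)=\frac1{|P/\Lambda|}\sum_{x\in P/\Lambda}\sum_{y\in P}f(y-x)-\rho\int f,\qquad q_r(P)=\Gamma_P(g_r),$$
$$W(P)=\frac1d\log\rho-\beta+\int_0^\infty\big(q_r(P)-\mathbf 1_{r\le1}\big)\frac{dr}r.\tag{1}$$
The quantity $W$ is invariant under dilation. For a lattice of covolume one it equals $\zeta_\Lambda'(0)$ (see §6.1). Let $W_d=\inf_PW(P)$.

**Theorem 2.** *The constant $W_d$ is finite, and for every $\varepsilon>0$,*
$$\mathcal E_M(n)=\kappa n^2-\frac1dn\log n+\Big(W_d+\frac1d\log V\Big)n+O\big(n^{1-\frac2{7d+4}+\varepsilon}\big).$$

This answers the question from [4] in every dimension. By [6], the lattices $E_8$ and $\Lambda_{24}$ (the Leech lattice) minimize every Gaussian energy, hence every $q_r$, among configurations of density one. We therefore obtain exact values in these dimensions.

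**Corollary 3.** *$W_8=\zeta'_{E_8}(0)$ and $W_{24}=\zeta'_{\Lambda_{24}}(0)$. This determines the linear coefficient on $\mathbb S^8$, $\mathbb S^{24}$ and $SU(3)$, for example.*

We do not prove that $C_*=C_{\rm bcc}$. By Theorem 2, this equality holds if and only if bcc minimizes $W$ among periodic configurations. Its optimality among lattices is the theorem of Sarnak and Strömbergsson [11] on heights of flat three-dimensional tori.

### Method

We transfer configurations in both directions between $M$ and the periodic setting.

- In §3 we patch independently translated copies of $P$ onto $M$, thinning them according to a partition of unity.
- In §4 we cut a random piece out of a minimizer on $M$ and place it on a torus. A few extra random points then cancel its low Fourier modes.

The Gaussian decomposition of the logarithm is Ewald's classical method; see [8] for periodic logarithmic energies. Random translation combined with a small amount of fluid is inspired by the floating crystal of Lewin, Lieb and Seiringer [9]. Localization by averaging over a group is in the spirit of Graf and Schenker [7].

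Constants $C$ may depend on $M$, on $\varepsilon$ and on the order of a derivative. We may always assume that $n$ is large. Fourier transforms use the character $e^{-2\pi i x\cdot\xi}$.

## 2. Preliminaries

We start from the identity
$$-\log|x|=\beta+\int_0^\infty\big(g_r(x)-\mathbf 1_{r>1}\big)\frac{dr}r.\tag{2}$$
For a finite signed measure $\nu$ on $\mathbb R^D$, and likewise on $\mathbb R^d$, put
$$Q_r(\nu)=\iint g_r(x-y)\,d\nu\, d\nu=r^D\int e^{-\pi r^2|\xi|^2}|\hat\nu(\xi)|^2d\xi\ge0.\tag{3}$$

Let $X\subset M$ have $n$ points, let $\delta_X$ be its counting measure, and put $\nu_X=\delta_X-n\sigma$. By homogeneity,
$$Q_r(\nu_X)=n+\sum_{x\ne y\in X}g_r(x-y)-n^2m_r,\qquad 0\le m_r:=\int g_r(x-y)\,d\sigma(y)\le C_0r^d.\tag{4}$$
Off the diagonal, $\nu_X\otimes\nu_X$ has total mass $-n$. Integrating (2) against it gives
$$\frac{E(X)-\kappa n^2}n=-\beta+\int_0^\infty\Big(\frac{Q_r(\nu_X)}n-\mathbf 1_{r\le1}\Big)\frac{dr}r.\tag{5}$$

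For periodic $P$ and Schwartz $f$, Poisson summation gives
$$\Gamma_P(f)=\rho\sum_{\xi\in\Lambda^*\setminus0}|c_\xi|^2\hat f(\xi),\qquad c_\xi=\frac1{|P/\Lambda|}\sum_{x\in P/\Lambda}e^{2\pi i x\cdot\xi}.\tag{6}$$
In particular $q_r(P)\ge0$, and the integral in (1) converges absolutely.

**Lemma 4.** *(a) Every $n$-point set $X\subset M$ satisfies $E(X)\ge\kappa n^2-\frac1dn\log n-Cn$. If $X$ is a minimizer, then $\sup_rQ_r(\nu_X)\le Cn\log n$.*

*(b) Every periodic $P$ satisfies $W(P)\ge-\beta-1/d$ and $\sup_rq_r(P)\le C(1+|W(P)|)$.*

*Proof.* (a) By (3) and (4), the function
$$R_r=Q_r(\nu_X)/n-(1-C_0nr^d)\mathbf 1_{r\le n^{-1/d}}$$
is nonnegative. By (5),
$$\int_0^\infty R_r\frac{dr}r=\frac{E(X)-\kappa n^2}n+\frac1d\log n+\beta+\frac{C_0}d.$$
This proves the lower bound.

A minimizer has $E(X)\le\kappa n(n-1)$, the mean energy of independent uniform points. For a minimizer the integral is therefore at most $C\log n$. By (3), $r^{-D}Q_r$ is nonincreasing, so
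$$Q_r\le C\int_{r/2}^rQ_s\frac{ds}s\le Cn\int_{r/2}^r(R_s+1)\frac{ds}s\le Cn\log n.$$

(b) Scale to $\rho=1$ and argue in the same way with $R_r=q_r-(1-r^d)\mathbf 1_{r\le1}\ge0$. Its integral is $W(P)+\beta+1/d$, and $r^{-d}q_r$ is nonincreasing by (6). ∎

These Gaussian bounds control all smooth localized kernels. For smooth $k$ on $M\times M$, using covariant derivatives, and for Schwartz $f$ on $\mathbb R^d$, put
$$[k]_r=\max_{i\le4D}\sup_{x,y}r^i|\nabla^ik(x,y)|e^{|x-y|^2/r^2},\qquad [f]_r=\max_{i\le4D}\sup_vr^i|\nabla^if(v)|e^{|v|^2/r^2}.$$

**Lemma 5.** *(a) If $\nu$ is a finite signed measure on $M$ with $\sup_sQ_s(\nu)\le A$, then $|\iint k\,d\nu\,d\nu|\le CA[k]_r$ for $0<r\le r_0(M)$.*

*(b) If $\sup_sq_s(P)\le A$, then $|\Gamma_P(f)|\le CA[f]_r$ for all $r>0$.*

*Proof.* (a) Let $\Pi$ be the nearest-point projection onto $M$, defined near $M$. Fix a smooth function $\eta$ supported in the unit ball with $\eta(0)=1$. Extend $k$ to $\mathbb R^D\times\mathbb R^D$ as
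$$k(\Pi x,\Pi y)\,\eta\Big(\frac{x-\Pi x}r\Big)\,\eta\Big(\frac{y-\Pi y}r\Big).$$
Now dilate so that $r=1$, which preserves the hypothesis on $\nu$. The derivatives of the extension up to order $4D$ are bounded by $C[k]_re^{-|x-y|^2/2}$.

By (3), $\int_{|\xi|\le R}|\hat\nu|^2\le e^\pi AR^D$ for all $R$. Summing over dyadic shells shows that $u=(1-\Delta)^{-D}\nu$ satisfies $\|u\|_2^2\le CA$. Finally,
$$\iint k\,d\nu\,d\nu=\iint\big[(1-\Delta_x)^D(1-\Delta_y)^Dk\big]\,u(x)u(y)\,dx\,dy,$$
and Young's inequality gives the claim.

(b) By (6), $\rho\sum_{0<|\xi|\le R}|c_\xi|^2\le e^\pi AR^d$. Also $|\hat f(\xi)|\le C[f]_r\,r^d(1+r|\xi|)^{-d-1}$. Sum over dyadic shells. ∎

**Lemma 6.** *Near any $p\in M$ there is a smooth volume-preserving parametrization $\Phi$, with $\Phi(0)=p$, that has the following properties. For small $\ell$, for $|u|,|u'|\le3\sqrt D\,\ell$ and for $0<r\le\ell$,*
$$\lambda^{-1}|u-u'|\le|\Phi(u)-\Phi(u')|\le\lambda|u-u'|,\qquad\lambda=1+C\ell^2,\tag{7}$$
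$$\big|\nabla^i_{u,u'}\big(g_r(\Phi(u)-\Phi(u'))-g_r(u-u')\big)\big|\le C\ell^2r^{-i}e^{-2|u-u'|^2/r^2}\qquad(i\ge0).\tag{8}$$
*The constants do not depend on $p$.*

*Proof.* Let $\Phi_0$ parametrize $M$ as a graph over its tangent plane at $p$. Its Jacobian is $J=1+O(|u|^2)$. The map
$$T(u)=\Big(\int_0^{u_1}J(t,u_2,\dots,u_d)\,dt,\ u_2,\dots,u_d\Big)=u+O(|u|^3)$$
has determinant $J$. Hence $\Phi=\Phi_0\circ T^{-1}$ preserves volume. Moreover $D\Phi(0)$ is isometric and $D^2\Phi(0)$ is normal to $M$. Only these three properties are used below.

Put $B=\int_0^1D\Phi(u'+t(u-u'))\,dt$ and $R=B^{\mathsf T}B-I$. The smooth matrix function $R(u,u')$ and its first derivatives vanish at $(0,0)$. Thus $|\nabla^iR|\le C\ell^{2-i}\le C\ell^2r^{-i}$. Since $\Phi(u)-\Phi(u')=B(u-u')$, we get (7).

With $z=(u-u')/r$, the difference in (8) equals
$$-\pi\langle Rz,z\rangle\int_0^1e^{-\pi|z|^2-\pi t\langle Rz,z\rangle}dt.$$
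Differentiating gives (8). Charts at other points are obtained by applying elements of $\mathcal G$. ∎

**The chart for $SO(3)$.** The rotations of angle at most $\omega$ have Haar measure $(\omega-\sin\omega)/\pi$. For small $\omega$ they form a ball of Frobenius radius asymptotic to $\sqrt2\,\omega$. It follows that
$$V=16\sqrt2\,\pi^2,\qquad \tfrac13\log V=\tfrac32\log2+\tfrac23\log\pi.\tag{9}$$
At the identity we may take $\Phi(u)$ to be the rotation about $u$ through the angle $\omega$ given by $12\sqrt2(\omega-\sin\omega)=|u|^3$. This map is smooth near $0$ and preserves volume. Its linear term is isometric. Its quadratic term is a symmetric matrix, hence normal to $SO(3)$. At $p\in SO(3)$ we use $p\,\Phi$.

## 3. From a periodic configuration to $M$

**Proposition 7.** *Let $P$ have density one and period lattice $\Lambda$. Suppose that $L\ge1$ and that every nonzero vector of $\Lambda^*$ has length at least $1/L$. For $n\ge L^{3d/2}$ there is a random $n$-point set $X\subset M$ with*
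$$\mathbb E\,E(X)\le\kappa n^2+n\Big(W(P)-\frac1d\log\frac nV\Big)+Cn^{1+\varepsilon}\Big(\frac{L^d}n\Big)^{2/(3d)}.$$
*The constant $C$ depends on $P$ only through an upper bound for $W(P)$.*

### The construction

For bounded $n$, independent uniform points suffice. Assume that $n$ is large and that $\varepsilon\le1/(6d)$. Put
$$n'=n-n^{2/3},\quad\rho=n'/V,\quad P'=\rho^{-1/d}P,$$
$$w=Ln^{-1/d+\varepsilon},\quad\ell=w^{1/3},\quad\theta=w/\ell=\ell^2.$$
Then $n^{-1/d}\le w\le n^{-1/(6d)}$ and $\theta\ge n^{-1/3}$.

1. Tile $\mathbb R^D$ by a uniformly shifted grid of cubes of side $\ell$. Convolve their indicator functions with a fixed smooth probability density, rescaled to have support in the ball of radius $w$. This gives a partition of unity $(\chi_j)$.
2. For each cube whose centre is within $\sqrt D\,\ell$ of $M$, take a chart $\Phi_j$ from Lemma 6, chosen measurably, at the point of $M$ nearest to that centre. Put $\psi_j=\chi_j\circ\Phi_j$, extended by zero.
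3. For each such $j$, translate $P'$ by an independent vector that is uniform modulo its period lattice. Keep each point $u$ of the translate independently with probability $\psi_j(u)$, and map it to $\Phi_j(u)$. Let $Y$ be the set of all resulting points.
4. If $|Y|\le n$, obtain $X$ by adding $n-|Y|$ independent uniform points. Otherwise let $X$ consist of $n$ independent uniform points.

The $\chi_j$ not used in step 2 vanish on $M$. For the others, the chart covers $M\cap\operatorname{supp}\chi_j$, and $\psi_j$ is smooth with support in $|u|<3\sqrt D\,\ell$. Almost surely all the points produced are distinct.

### Proof of Proposition 7

**Pair sums.** For a symmetric kernel $k$ on $M\times M$ define
$$A_k(v)=\frac1V\,\mathbb E\sum_j\int\psi_j(u)\psi_j(u+v)\,k\big(\Phi_j(u),\Phi_j(u+v)\big)\,du,$$
where the expectation is over the grid. Write $\Gamma=\Gamma_{P'}$ and $q_r=q_r(P')$. Let $\Gamma^\circ$ be $\Gamma$ with the terms $y=x$ omitted, so that $\Gamma^\circ(f)=\Gamma(f)-f(0)$ when $f(0)$ is finite. We claim that
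$$\mathbb E\sum_{x\ne y\in Y}k(x,y)=n'^2\iint k\,d\sigma\,d\sigma+n'\,\Gamma^\circ(A_k).\tag{10}$$

Given the grid, the points from chart $j$ have mean measure $n'\chi_j\sigma$, and different charts are independent. Pairs from different charts therefore contribute $n'^2\iint k\,d\sigma\, d\sigma-n'\rho\int A_k$. After averaging over the translation, pairs from the same chart contribute
$$\frac{n'}{|P'/\Lambda'|}\sum_{x\in P'/\Lambda'}\ \sum_{y\in P'\setminus\{x\}}A_k(y-x),\qquad\Lambda'=\rho^{-1/d}\Lambda.$$
This proves (10) for bounded kernels and for kernels with a logarithmic singularity. Note also that $\mathbb E|Y|=n'$.

Let $b=A_1$. A given point lies within $w$ of a face of the grid with probability at most $2D\theta$. Away from these layers, each $\chi_j$ is locally $0$ or $1$. The supports of the $\chi_j$ have bounded overlap. Hence
$$0\le b\le1,\qquad b(0)\ge1-C\theta,\qquad|\nabla^ib|\le C\theta w^{-i}\quad(i\ge1).\tag{11}$$

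Put $G(x,y)=-\log|x-y|-\kappa$, which has mean zero in each variable, and let $H(Y)=\sum_{x\ne y\in Y}G(x,y)$. By (2),
$$G=G_0+\int_0^wg_r(x-y)\frac{dr}r,\qquad G_0=\beta-\kappa+\int_w^\infty\big(g_r(x-y)-\mathbf 1_{r>1}\big)\frac{dr}r.$$

**Scales above $w$.** Both $k=G_0$ and $k=1$ satisfy $|\nabla^ik|\le Cw^{-i}\log n$ for every $i$. Since $\sum_j\int\psi_j=V$, the function $A_k$ satisfies the same bounds. It is supported in the unit ball, so $|\hat A_k(\xi)|\le C(w|\xi|)^{-i}\log n$.

Distinct points of the dual of $\Lambda'$ are at distance at least $\rho^{1/d}/L\ge n^\varepsilon/(Cw)$. By (6), $|\Gamma(A_k)|\le Cn^{1-i\varepsilon}\log n$ for every $i>d$. Taking $i$ large gives $\Gamma(A_k)=O(1/n)$. Since $G_0(x,x)=\beta-\kappa-\log w$, we obtain from (10) and (11)
$$\Gamma^\circ(A_{G_0})=\kappa-\beta+\log w+O(\theta\log n),\qquad\operatorname{Var}|Y|=n'\big(1+\Gamma^\circ(b)\big)\le Cn.\tag{12}$$

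**Scales below $w$.** Write $A_{(r)}$ for $A_k$ with $k=g_r(x-y)$, and let $r\le w$. By (11), $[(b-1)g_r]_r\le C\theta$. By (8), $[A_{(r)}-bg_r]_r\le C\ell^2=C\theta$. Lemmas 4(b) and 5(b) give
$$\Gamma^\circ(A_{(r)})=q_r-1+O(\theta).$$
We use this for $n^{-2}\le r\le w$.

For $r<n^{-2}$, inequality (7) gives $0\le A_{(r)}\le g_{\lambda r}$. Hence $\Gamma^\circ(A_{(r)})\le q_{\lambda r}-1+\rho(\lambda r)^d$. When we integrate, the dilation by $\lambda$ costs at most $C\log\lambda\le C\theta$, because $q$ is bounded. Altogether,
$$\int_0^w\Gamma^\circ(A_{(r)})\frac{dr}r\le\int_0^w(q_r-1)\frac{dr}r+C\theta\log n.\tag{13}$$

**Conclusion.** Combine (10), (12) and (13), and then use $q_r\ge0$ for $r>w$ in (1):
$$\begin{aligned}\frac{\mathbb EH(Y)}{n'}&\le\kappa-\beta+\log w+\int_0^w(q_r-1)\frac{dr}r+C\theta\log n\\&\le\kappa+W(P)-\frac1d\log\rho+C\theta\log n.\end{aligned}$$

Adding independent uniform points does not change the expectation of $H$. Hence $\mathbb EH(X)=\mathbb E[H(Y)\mathbf 1_{|Y|\le n}]$. When $|Y|>n$, Lemma 4(a) gives
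$$-H(Y)\le C|Y|\log|Y|\le Cn^{-1/3}(\log n)(|Y|-n')^2,$$
because $t\log t/(t-n')^2$ decreases for $t\ge n$. By the variance bound in (12),
$$\mathbb EH(X)\le\mathbb EH(Y)+Cn^{2/3}\log n.$$
Replacing $n'$ by $n$ costs another $O(n^{2/3}\log n)$. Finally, $E(X)=H(X)+\kappa n(n-1)$, and the total error is at most $Cn\theta\log n\le Cn^{1+\varepsilon}(L^d/n)^{2/(3d)}$. ∎

## 4. From $M$ to a periodic configuration

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$ and $W_{\mathbb Z}=W(\mathbb Z^d)$. Define
$$c(n)=\frac{\mathcal E_M(n)-\kappa n^2}n+\frac1d\log\frac nV,\qquad e(N)=\inf_{Z\subset\mathbb T,\ 1\le|Z|\le N}W(Z+\mathbb Z^d).$$
The sequence $e(N)$ is nonincreasing, and it is bounded by Lemma 4(b).

**Proposition 8.** *If $n^{1/4}\le N\le n^{2/3}$, then*
$$e(N)\le c(n)+CN^{-1/(2d+2)}(\log n)^{4d+1}.$$

*Proof.* In this proof we use the parameters
$$N_0=\frac N2,\quad a=\frac{N_0}n,\quad\ell=(aV)^{1/d},\quad\theta=N^{-1/(2d+2)},\quad\delta=\frac\theta{\log n},\quad K=\frac{\log n}\delta.$$
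Note that $\ell^2\le CN^{-1/d}\le C\theta$.

Choose a smooth function $0\le\chi\le1$ with $|\nabla^i\chi|\le C\theta^{-i}$ that is supported in $[-\frac12+\theta,\frac12-\theta]^d$ and equals $1$ on $[-\frac12+3\theta,\frac12-3\theta]^d$. Fix a chart $\Phi$ from Lemma 6, let $\Psi=\Phi^{-1}$, and put $\phi=\chi(\Psi/\ell)$, extended by zero to $M$.

Let $X$ be an $n$-point minimizer, let $\nu=\nu_X$, and let $\tau\in\mathcal G$ be Haar distributed. Push the measure $\phi\cdot\tau_*\nu$ forward by $\Psi/\ell$. Since $\Phi$ preserves volume, the result is
$$\mu=\alpha-N_0\chi(y)\,dy,\qquad\alpha=\sum_i\chi(y_i)\delta_{y_i},$$
with distinct points $y_i$. Put $S=\sum_i\chi(y_i)^2$. Each $\tau x$ is uniform on $M$, so
$$\mathbb ES=N_0\int\chi^2=N_0+O(\theta N).$$

**Step 1: comparison of Gaussian energies.** We claim that
$$\big|\mathbb EQ_r(\mu)-aQ_{r\ell}(\nu)\big|\le C\theta N\log n\qquad(0<r\le\theta).\tag{14}$$
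Write $s=r\ell$. Then $\mathbb EQ_r(\mu)-aQ_s(\nu)=\iint(k_1+k_2)\,d\nu\,d\nu$, where
$$k_1(x,y)=\big(\bar\phi(x,y)-a\big)g_s(x-y),\qquad\bar\phi(x,y)=\mathbb E\,\phi(\tau x)\phi(\tau y),$$
$$k_2(x,y)=\mathbb E\,k_3(\tau x,\tau y),\qquad k_3(x,y)=\phi(x)\phi(y)\big(g_s(\Psi x-\Psi y)-g_s(x-y)\big).$$

We have $\bar\phi(x,x)=a+O(a\theta)$. The derivatives of $\phi$ are supported on a set of $\sigma$-measure at most $Ca\theta$. Therefore
$$|\nabla^i\bar\phi|\le Ca\theta(\theta\ell)^{-i}\le Ca\theta s^{-i}\qquad(i\ge1).$$
It follows that $|\bar\phi-a|\le Ca\theta(1+|x-y|/s)$ and $[k_1]_s\le Ca\theta$.

By (7) and (8), $[k_3]_s\le C\ell^2$. The kernel $k_3$ vanishes unless $x\in\operatorname{supp}\phi$, a set of $\sigma$-measure at most $a$. Hence $[k_2]_s\le Ca\ell^2\le Ca\theta$. Lemmas 4(a) and 5(a) now give (14).

For $s\le n^{-2}$ we use a different bound. Drop the negative cross term in $Q_r(\mu)$ and apply (7):
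$$Q_r(\mu)-S\le\sum_{x\ne x'\in X}\phi(\tau x)\,g_{\lambda s}(x-x')+N_0^2r^d.$$
By (4), the expectation of the right side is at most $a\big(Q_{\lambda s}(\nu)-n+Cn^2s^d\big)$. When we integrate, the dilation by $\lambda$ costs at most $CN\log n\log\lambda$, by Lemma 4(a). Using (14) for $s>n^{-2}$, we get
$$\mathbb E\int_0^\delta\big(Q_r(\mu)-S\big)\frac{dr}r\le a\int_0^{\delta\ell}\big(Q_s(\nu)-n\big)\frac{ds}s+C\theta N\log^2n.\tag{15}$$

**Step 2: passage to the torus.** Regard $\mu$ as a measure on $\mathbb T$ and put
$$T_r=\sum_{j\in\mathbb Z^d}\iint g_r(y-y'+j)\,d\mu\,d\mu=\sum_{\xi\in\mathbb Z^d}r^de^{-\pi r^2|\xi|^2}|\hat\mu(\xi)|^2.$$
On the support of $\mu$ we have $|y-y'+j|\ge2\theta$ for $j\neq0$. Thus $|T_r-Q_r(\mu)|\le Cn^2e^{-\theta^2/r^2}$ for $r\le\delta$. Consequently (15) also holds with $T_r$ in place of $Q_r(\mu)$. By (14) and Lemma 4(a),
$$\mathbb ET_r\le CN\log n\qquad(r\le\delta).\tag{16}$$

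Define
$$G_{\mathbb T}(y)=\int_0^\infty\Big(\sum_{j\in\mathbb Z^d}g_r(y+j)-r^d\Big)\frac{dr}r.$$
The integral converges in $L^1(\mathbb T)$ and pointwise away from $0$. The function $G_{\mathbb T}$ has mean zero, and its other Fourier coefficients are positive.

For a measure $\mu'$ consisting of finitely many atoms and a bounded density, let
$$\mathcal H(\mu')=\iint_{y\ne y'}G_{\mathbb T}(y-y')\,d\mu'\,d\mu'.$$
Adding a constant density to $\mu'$ does not change $\mathcal H(\mu')$. If $S'$ is the sum of the squared masses of the atoms, then (1) for $\mathbb Z^d$ gives
$$\mathcal H(\mu')+S'W_{\mathbb Z}=-\beta S'+\int_0^\infty\Big(\sum_{\xi\ne0}r^de^{-\pi r^2|\xi|^2}|\hat\mu'(\xi)|^2-S'\mathbf 1_{r\le1}\Big)\frac{dr}r.\tag{17}$$
In particular, if $Z\subset\mathbb T$ has $z\ge1$ points, then by (6)
$$\mathcal H(\delta_Z)=z\Big(W(Z+\mathbb Z^d)-W_{\mathbb Z}-\frac1d\log z\Big).\tag{18}$$

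**Step 3: the energy without low modes.** Let
$$p(y)=\sum_{0<|\xi|\le K}\hat\mu(\xi)e^{2\pi i\xi\cdot y},$$
a real trigonometric polynomial. Apply (17) to $\mu'=\mu-p$, for which $S'=S$.

Only frequencies $|\xi|>K$ remain in the sum. For $r\le\delta$ the sum is at most $T_r$. For $r\ge\delta$ it is at most $(2r/\delta)^de^{-2r^2K^2}T_{\delta/2}$. Since $\delta K=\log n$, the range $r\ge\delta$ contributes $O(1)$ in expectation, by (16). Using (15) for $T_r$, we obtain
$$\mathbb E\mathcal H(\mu-p)\le N_0\Big(-W_{\mathbb Z}-\beta+\log\delta+\int_0^{\delta\ell}\Big(\frac{Q_s(\nu)}n-1\Big)\frac{ds}s\Big)+C\theta N\log^2n.$$
By (5) and $Q_s\ge0$,
$$-\beta+\log(\delta\ell)+\int_0^{\delta\ell}\Big(\frac{Q_s(\nu)}n-1\Big)\frac{ds}s\le c(n)-\frac1d\log\frac nV.$$
As $n\ell^d/V=N_0$, it follows that
$$\mathbb E\mathcal H(\mu-p)\le N_0\Big(c(n)-W_{\mathbb Z}-\frac1d\log N_0\Big)+C\theta N\log^2n.\tag{19}$$

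**Step 4: replacing $\mu-p$ by points.** Put
$$B=\sum_{|\xi|\le K}|\hat\mu(\xi)|,\qquad f=N_0\Big(\chi-\int\chi\Big)+p,\qquad m=\Big\lceil N_0\Big(1-\int\chi\Big)+B\Big\rceil.$$
Then $m\ge1$, $f\le m$ and $\int f=0$. So $1-f/m$ is a probability density on $\mathbb T$.

Given $\tau$, form $Z_1$ by keeping each $y_i$ independently with probability $\chi(y_i)$. Add $m$ independent points with density $1-f/m$, and call the union $Z$. Write $\langle\cdot,\cdot\rangle$ for the bilinear form with kernel $G_{\mathbb T}$. Since $\langle f,f\rangle\ge0$,
$$\mathbb E[\mathcal H(\delta_Z)\mid\tau]=\mathcal H(\alpha)-2\langle\alpha,f\rangle+\Big(1-\frac1m\Big)\langle f,f\rangle\le\mathcal H(\alpha-f)=\mathcal H(\mu-p).\tag{20}$$

It remains to control $z=|Z|$. Since $\alpha(\mathbb T)=\hat\mu(0)+N_0\int\chi$, we have
$$|z-N_0|\le\big||Z_1|-\alpha(\mathbb T)\big|+2B+1.$$
The first term has mean square at most $\mathbb E\alpha(\mathbb T)\le N_0$. By Cauchy–Schwarz and (16),
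$$\mathbb EB^2\le CK^{2d}\,\mathbb ET_{1/K}\le CK^{2d}N\log n.$$
Because $\theta^{-2d}=\theta^2N$, we conclude that
$$\mathbb E(z-N_0)^2\le C\theta^2N^2(\log n)^{4d+1}.\tag{21}$$

By Lemma 4(b), $W(Z+\mathbb Z^d)\ge e(N)-C\mathbf 1_{z>N}$. We also have $z\mathbf 1_{z>N}\le2|z-N_0|$ and
$$z\log z\le N_0\log N_0+(z-N_0)(1+\log N_0)+(z-N_0)^2/N_0.$$
Thus (18) and (21) imply
$$\mathbb E\mathcal H(\delta_Z)\ge N_0\Big(e(N)-W_{\mathbb Z}-\frac1d\log N_0\Big)-C\theta N(\log n)^{4d+1}.$$
Comparing this with (19) and (20) proves the proposition. ∎

## 5. Proof of Theorem 2

Lemma 4(b) shows that $W_d$ is finite. Let $\varepsilon$ be small. Apply Proposition 7 to near-minimizers for $e(N)$, rescaled to density one, with $L=N^{1/d}$. Together with Proposition 8, this gives
$$e(N)-CN^{-\frac1{2d+2}}n^\varepsilon\le c(n)\le e(N)+C(N/n)^{\frac2{3d}}n^\varepsilon\qquad(n^{1/4}\le N\le n^{2/3}).\tag{22}$$

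Take $n=N^4$, and use the left inequality with $N$ and the right one with $N^2$. We get
$$0\le e(N)-e(N^2)\le CN^{-\frac1{2d+2}+4\varepsilon}.$$
Summing along $N,N^2,N^4,\dots$ gives the same bound for $e(N)-e(\infty)$, where $e(\infty)=\lim e(N)$.

Now choose $N=\lfloor n^{(4d+4)/(7d+4)}\rfloor$ in (22), which is allowed because $d\ge2$. This yields
$$|c(n)-e(\infty)|\le Cn^{-\frac2{7d+4}+4\varepsilon}.$$

By definition $e(\infty)\ge W_d$. Proposition 7, applied to any fixed periodic $P$, gives $e(\infty)=\lim c(n)\le W(P)$. Hence $e(\infty)=W_d$. ∎

## 6. The constants in dimension three

### 6.1. The body-centred cubic lattice

Let $\Lambda$ have covolume one. Take the Mellin transform of $\sum_{v\ne0}g_r(v)=q_r-1+r^d$, split the integral at $r=1$, and continue analytically. For $\operatorname{Re}s<d$ this gives
$$\tfrac12\pi^{-s/2}\Gamma(s/2)\,\zeta_\Lambda(s)=-\frac1s+\int_0^\infty\big(q_r(\Lambda)-\mathbf 1_{r\le1}\big)r^{-s}\frac{dr}r.$$
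Since $\frac12\pi^{-s/2}\Gamma(s/2)=s^{-1}(1-\beta s+O(s^2))$, we get $\zeta'_\Lambda(0)=W(\Lambda)$.

Write $\mathrm E_p(x)=\int_1^\infty e^{-xt}t^{-p}dt$. Splitting (1) at $r=1$ and using (6) for $r>1$ gives, for $d=3$,
$$W(\Lambda)=-\beta-\frac13+\frac12\Big(\sum_{v\in\Lambda\setminus0}\mathrm E_1(\pi|v|^2)+\sum_{\xi\in\Lambda^*\setminus0}\mathrm E_{-1/2}(\pi|\xi|^2)\Big).$$

The vectors of bcc are $2^{-2/3}z$, where $z\in\mathbb Z^3$ has all coordinates of the same parity. The dual vectors are $2^{-1/3}z$, where $z$ has even coordinate sum. The first shells contribute as follows, each to within $10^{-6}$.

| bcc: $\lvert z\rvert^2$ | vectors | contribution | dual: $\lvert z\rvert^2$ | vectors | contribution |
|---|---|---|---|---|---|
| 3 | 8 | 0.041486 | 2 | 12 | 0.064516 |
| 4 | 6 | 0.006996 | 4 | 6 | 0.000293 |
| 8 | 12 | 0.000051 | 6 | 24 | 0.000015 |
| 11 | 24 | 0.000002 | 8 | 12 | 0.000000 |
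| 12 | 8 | 0.000000 | | | |

The remaining shells have $|z|^2\ge16$ and $|z|^2\ge10$ respectively. For $j\ge10$, at most $2(2\sqrt j+1)^2\le11j$ integer vectors have $|z|^2=j$. Both exponential integrals are at most $e^{-x}/(x-1)$. So the remaining shells contribute less than $10^{-7}$.

The two sums therefore total $0.11336\pm0.00002$. With (9), we obtain
$$W({\rm bcc})=-1.1376\ldots,\qquad W({\rm bcc})+\tfrac13\log V=C_{\rm bcc}=0.6652\ldots\tag{23}$$

### 6.2. A lower bound for $W_3$

We use the Gaussian energy bound of Cohn and de Courcy-Ireland [5, Theorem 1.4]. Let $x_1<x_2<\cdots$ be the positive zeros of $J_{3/2}$, which are the positive roots of $\tan x=x$, and let $\varrho=(6\pi^2)^{1/3}$. In dimension three and at density one, their theorem states that the energy per point for any Gaussian $f$ is at least
$$\frac4{3\pi}\sum_{m\ge1}\frac{x_m}{J_{1/2}(x_m)^2}\,f(x_m/\varrho).$$
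Since $J_{1/2}(x_m)^2=2x_m/(\pi(1+x_m^2))$, every periodic $P$ of density one satisfies
$$q_r(P)\ge1-r^3+\frac23\sum_m(1+x_m^2)\,g_r(x_m/\varrho)\qquad(r>0).\tag{24}$$

Using the product formula for $J_{3/2}$, define
$$h(y)=\frac{3(y\cosh y-\sinh y)}{y^3}=\prod_m\Big(1+\frac{y^2}{x_m^2}\Big),\qquad F(y)=\frac{1+y}y\,e^{-y}\Big(1-\frac1{h(y)}\Big).$$

**Lemma 9.** *We have $W_3\ge1-\gamma-\log\varrho-I$, where $I=\int_0^\infty F(y)\,dy<0.2072$.*

*Proof.* Let $P$ have density one, and put
$$\tilde q_r=\int_0^\infty q_{r\sqrt{\pi/t}}(P)\,te^{-t}dt.$$
For $c>0$, equation (1) gives $\int_0^\infty(q_{cr}-\mathbf 1_{r\le1})\,dr/r=W(P)+\beta-\log c$. The integral of the absolute value is $O_P(1+|\log c|)$, so Fubini's theorem applies. Since $\int_0^\infty te^{-t}\log t\,dt=1-\gamma$,
$$\int_0^\infty(\tilde q_r-\mathbf 1_{r\le1})\frac{dr}r=W(P)+\frac12.\tag{25}$$

With $y=\varrho r$, averaging (24) in the same way gives
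$$\tilde q_r\ge1-\frac{y^3}6+\frac23y^4\sum_m\frac{1+x_m^2}{(y^2+x_m^2)^2}.$$
Put $U(y)=(1+y)e^{-y}/h(y)$. Logarithmic differentiation of $h$ gives
$$\sum_m\frac{y^2-1}{y^2+x_m^2}=\frac y2-1+\frac{3(1-U)}{2y^2}.$$
Differentiating with respect to $y^2$ gives
$$\sum_m\frac{1+x_m^2}{(y^2+x_m^2)^2}=\frac1{4y}-\frac{3(1-U)}{2y^4}-\frac{3U'}{4y^3}.$$
Hence $\tilde q_r\ge U(y)-\frac12yU'(y)$. Insert this in (25), using $U(0)=1$ and $U(\infty)=0$:
$$W(P)\ge-\log\varrho+\int_0^\infty\big(U(y)-\mathbf 1_{y\le1}\big)\frac{dy}y=-\log\varrho+1-\gamma-I.$$

It remains to bound $I$. On the strip $|\operatorname{Im}y|\le2$, the product formula gives $|h(y)|\ge h(2i)>0.65$. So $F$ is holomorphic there, $F(0)=0$, and $|F(x+2i)|\le4e^{-x}$. The Abel–Plana formula, taken along the path $0\to2i\to2i+\infty$, reads
$$\sum_{j\ge1}F(j)-I=2\operatorname{Re}\int\frac{F(y)}{e^{-2\pi iy}-1}\,dy.$$
It follows that
$$I\le\sum_{j\ge1}F(j)+2\int_0^2\frac{\operatorname{Im}F(it)}{e^{2\pi t}-1}\,dt+\frac8{e^{4\pi}-1}.\tag{26}$$

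To within $10^{-5}$, the values $F(1),\dots,F(9)$ are
$$.06909,\ .06411,\ .03678,\ .01693,\ .00695,\ .00269,\ .00101,\ .00037,\ .00014.$$
For $j\ge10$ we have $F(j)\le1.1e^{-j}$. So the sum in (26) is less than $0.19825$.

By the product formula, $1/h(it)=1+t^2/10+\cdots$ is a power series in $t^2$ with positive coefficients. Since $1/h(2i)<1.56$, it is at most $1+t^2/10+t^4/100$ on $[0,2]$. Therefore
$$\operatorname{Im}F(it)=\frac{\cos t+t\sin t}t\Big(\frac1{h(it)}-1\Big)\le\Big(1+\frac{t^2}2\Big)\Big(\frac t{10}+\frac{t^3}{100}\Big).$$
For $j=1,3,5$, the integrals $2\int_0^\infty t^j(e^{2\pi t}-1)^{-1}dt$ equal $\frac1{12},\frac1{120},\frac1{252}$. So the second term in (26) is less than $0.00886$. The third is less than $0.00003$. Thus $I<0.2072$. ∎

### 6.3. Proof of Theorem 1

Part (a) is Proposition 7 with $P={\rm bcc}$, combined with (23). We may take $L=1$, because the shortest dual vectors have length $2^{1/6}$.

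Part (b) is Theorem 2 with $d=3$ and $C_*=W_3+\frac13\log V$.

For part (c), equation (23) gives $C_*\le C_{\rm bcc}<0.6653$. Lemma 9 and (9) give
$$C_*\ge\frac13\log\frac{8\sqrt2}3+1-\gamma-I>0.86525-0.2072>0.658.\qquad∎$$
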